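\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\begin{document}

\title[Eigenvalue bounds with density: a short proof]
{A short proof of the conformal eigenvalue bounds on a compact manifold with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, El Soufi and Savo bounded the $k$-th eigenvalue of the weighted
Laplacian of a compact manifold in terms of integral norms of the density and
of the conformal class, or the genus. Their proof depends on the decomposition
of a metric measure space by annuli due to Grigor'yan, Netrusov and Yau. We
prove the same theorem, with explicit constants, without this decomposition.
The test functions are given by one formula in terms of a greedily chosen
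sequence of balls, and only the sum of their energies is estimated. Korevaar's
inequalities are obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension
$n\ge2$, with or without boundary, and let $\sigma\in C^2(M)$ be positive. This
note concerns the weighted Laplacian
$$
L_\sigma u=-\frac1\sigma\,{\rm div}_g(\sigma\nabla^g u),
$$
acting in $L^2(\sigma dv_g)$ with the Neumann condition on $\partial M$. We
write $0=\lambda_1(L_\sigma)<\lambda_2(L_\sigma)\le\cdots$ for its eigenvalues,
$V_g$ for the Riemannian volume and $\norm{\cdot}^g_p$ for the norm of
$L^p(dv_g)$.

\smallskip

For $\sigma=1$, upper bounds which are uniform in the metric go back to Hersch
\cite{Hersch} and to Yang and Yau \cite{YY}, who treated the first positive
eigenvalue of a surface. Korevaar \cite{Korevaar} reached the whole spectrum.
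He bounded $\lambda_k V_g(M)^{2/n}$ by a constant times $k^{2/n}$ on each
conformal class, and by $C(\gamma+1)k$ on orientable surfaces of genus
$\gamma$. His method was developed for metric measure spaces by Grigor'yan and
Yau \cite{GY} and by Grigor'yan, Netrusov and Yau \cite{GNY}. The extension to
densities is the following result of Colbois, El Soufi and Savo
\cite[Theorem 1.1]{CES}.

\begin{thm}\label{main}
Let $(M,g,\sigma)$ be as above and let $k\ge1$.

\smallskip
\noindent (I) For $n\ge3$ there is a constant $C([g])$, determined by the
conformal class of $g$, such that
$$
\lambda_k(L_\sigma)\le C([g])\,
\frac{\norm{\sigma}^g_{\frac n{n-2}}}{\norm{\sigma}^g_1}\,k^{2/n}.
$$

\noindent (II) There is an absolute constant $C$ such that, whenever $M$ is an
orientable surface of genus $\gamma$,
$$
\lambda_k(L_\sigma)\le C\,
\frac{\norm{\sigma}_\infty}{\norm{\sigma}^g_1}\,(\gamma+1)\,k.
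$$
\end{thm}

The difficult step of the proof in \cite{CES} is supplied by
\cite[Theorem 1.1]{GNY}. That theorem produces $k$ annuli, each carrying a
fraction $c/k$ of a given measure, which remain disjoint after being doubled.
It is proved by an induction of about eight pages \cite[Section 3]{GNY}. The
earlier construction in \cite[Sections 5--7]{GY}, which organizes unions of
balls into a tree and studies its chains, is longer still. The annuli have
remained the standard tool for bounds of this kind, see for instance
\cite{Hassannezhad,Kokarev} and \cite[Theorem 1]{Yuan}. For closed surfaces,
(II) also follows, with a better constant than ours, from a recent result of
Yuan \cite[Theorem 2]{Yuan}. That argument combines holomorphic sections of line
bundles with a spectral comparison theorem of Bordoni, and does not give (I).

\smallskip

Our purpose is to prove Theorem \ref{main} directly. Annuli serve to give
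\emph{each} test function a bounded $n$-energy $\int\abs{\nabla u}^n$, whereas
a bound \emph{on average} is enough, and is much easier to obtain. Indeed, for
arbitrary Lipschitz functions $f_1,f_2,\dots$, no two of the functions
$$
u_i=\big(\min\{f_i,-f_1,\dots,-f_{i-1}\}\big)^+,\qquad t^+=\max\{t,0\},
$$
are positive at the same point, and their total $n$-energy is at most that of
the $f_i$. We apply this to cut-off functions of balls, each ball being nearly
the smallest one which carries a prescribed amount of the mass not yet used.
The relative positions and sizes of the balls never have to be examined.

\smallskip

Several ingredients are borrowed. Choosing balls one after another according to
the remaining mass is an idea present in \cite{GNY} and, for a fixed radius, in
the work of Colbois and Maerten \cite{CM}. Test functions supported on sets more
general than annuli occur in \cite{Korevaar,GY}. The formula for $u_i$ is a
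Lipschitz form of the rule assigning a point to the first ball containing it,
which is familiar from random partitions of metric spaces \cite{CKR}. The
passage from test functions to eigenvalues (H\"older's inequality, conformal
invariance, keeping $k$ functions out of $2k$) follows \cite{GNY,CES}, and the
use of a branched cover comes from \cite{YY}. The contribution of this note is
the proof of Lemma \ref{test}, which takes the place of the decomposition
theorem. Apart from calculus and the min-max principle, we quote only the
Bishop--Gromov inequality and, for (II), the Riemann--Roch theorem.

\section{Upper bounds for a density and a measure and proof of Theorem \ref{main}}

As in \cite{CES}, we allow the two weights in the Rayleigh quotient to be
unrelated. Given a nonnegative $\sigma\in L^\infty(M)$ and a non-atomic Radon
measure $\nu$ on $M$ with $0<\nu(M)<\infty$, put
$$
R_{\sigma,\nu}(u)=\frac{\int_M\abs{\nabla^g u}^2\sigma\,dv_g}{\int_Mu^2\,d\nu},
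\qquad
\mu_k(\sigma,\nu)=\inf_{E}\ \sup_{u\in E\setminus\{0\}}R_{\sigma,\nu}(u),
$$
where $E$ ranges over the $k$-dimensional subspaces of $H^1(M)$. The subspace
constructed below consists of Lipschitz functions and injects into $L^2(\nu)$,
so no question of representatives arises when $\nu$ is singular. For positive
$\sigma\in C^2(M)$ the min-max principle reads
$\lambda_k(L_\sigma)=\mu_k(\sigma,\sigma dv_g)$. Hence Theorem \ref{main} is the
case $\nu=\sigma dv_g$ of the next statement, which is \cite[Theorem 2.1]{CES}
with explicit constants.

\begin{thm}\label{general}
Let $\sigma$ and $\nu$ be as above and let $k\ge1$.

\smallskip
\noindent (I) For $n\ge3$,
$$
\mu_k(\sigma,\nu)\le C([g])\,\frac{\norm{\sigma}^g_{\frac n{n-2}}}{\nu(M)}\,k^{2/n}.
$$
When $M$ is closed and some metric in $[g]$ has nonnegative\footnote{The
statement of \cite[Theorem 2.1]{CES} has the misprint ``nonpositive''. The
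introduction and the proof in that paper have the sign used here.} Ricci
curvature, one can take $C([g])=18\cdot25^n(2\omega_n)^{2/n}$, where $\omega_n$
is the volume of the Euclidean unit ball.

\smallskip
\noindent (II) For an orientable surface of genus $\gamma$,
$$
\mu_k(\sigma,\nu)\le 22500\,\pi\,\frac{\norm{\sigma}_\infty}{\nu(M)}\,(\gamma+1)\,k.
$$
\end{thm}

The test functions will be built on an auxiliary closed connected Riemannian
$n$-manifold $(X,h)$, with distance $d$ and closed balls $B(a,r)$. Its geometry
enters through two constants $\Gamma$ and $N$ such that, for all $a\in X$ and
$r>0$,
\begin{gather}
V_h(B(a,r))\le\Gamma r^n,\label{growth}\\
B(a,3r)\ \text{is covered by at most $N$ balls of radius } r/2.\label{cover}
\end{gather}
We recall why they exist. By compactness, $V_h(B(a,r))/\min\{r,1\}^n$ lies
between two positive constants. This gives \eqref{growth}, and shows that
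$$
N=\sup_{x\in X,\ t>0}\frac{V_h(B(x,25t))}{V_h(B(x,t))}
$$
is finite. If $x_1,\dots,x_q\in B(a,3r)$ are at mutual distances $>r/2$, the
balls $B(x_l,r/4)$ are disjoint and all lie in $B(x_p,25r/4)$, for any $p$.
Choosing $p$ so that $B(x_p,r/4)$ has the least volume, we get $q\le N$. A
maximal family of such points then yields \eqref{cover}. If ${\rm Ric}_h\ge0$,
the Bishop--Gromov inequality says that $V_h(B(x,t))/t^n$ is nonincreasing in
$t$ and at most $\omega_n$, so that \eqref{growth} and \eqref{cover} hold with
\begin{equation}\label{ricci}
\Gamma=\omega_n,\qquad N=25^n.
\end{equation}

\begin{lemme}\label{test}
Let $\mu$ be a non-atomic Borel measure on $X$ with $0<\mu(X)<\infty$. For every
integer $K\ge1$ there are Lipschitz functions $u_1,\dots,u_K:X\to[0,1]$ such
that
\begin{itemize}
\item[a)] the sets $\{u_i>0\}$ are pairwise disjoint;
\item[b)] $\mu(\{u_i=1\})\ge\mu(X)/(NK)$ for each $i$;
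\item[c)] $\sum_{i=1}^K\int_X\abs{\nabla^hu_i}^n\,dv_h\le3^n\Gamma K$.
\end{itemize}
\end{lemme}

\begin{proof}
Set $m=\mu(X)/(NK)$. We first choose balls $B(a_i,r_i)$, $1\le i\le K$, such
that, with $X_i=X\setminus\bigcup_{j<i}B(a_j,3r_j)$,
\begin{equation}\label{greedy}
\mu\big(X_i\cap B(a_i,r_i)\big)\ge m,\qquad
\mu\big(X_i\cap B(a_i,3r_i)\big)\le Nm.
\end{equation}
Let $i\le K$ and suppose that the balls of index $j<i$ have been chosen. Then
$\mu(X_i)\ge\mu(X)-(i-1)Nm\ge m$, so some ball, for example $X$ itself, meets
$X_i$ in a set of measure at least $m$. Let $s$ be the infimum of the radii of
such balls. We have $s>0$: otherwise the centers of a sequence of them with
radii tending to $0$ would accumulate at an atom of $\mu$. Take for
$B(a_i,r_i)$ such a ball with $r_i<2s$. Every ball of radius $r_i/2$ meets $X_i$
in a set of measure less than $m$, and \eqref{cover} gives the second inequality
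in \eqref{greedy}.

\smallskip

Let $f_i$ be the function $2-d(a_i,\cdot)/r_i$ truncated to the interval
$[-1,1]$. It is $1/r_i$-Lipschitz, equals $1$ on $B(a_i,r_i)$ and equals $-1$
outside $B(a_i,3r_i)$. By \eqref{growth},
\begin{equation}\label{cutoff}
\int_X\abs{\nabla^hf_i}^n\,dv_h\le r_i^{-n}\,V_h(B(a_i,3r_i))\le3^n\Gamma.
\end{equation}
Define
$$
u_i=\big(\min\{f_i,-f_1,\dots,-f_{i-1}\}\big)^+.
$$
For $j<i$ we have $f_j>0$ on $\{u_j>0\}$ and $f_j<0$ on $\{u_i>0\}$, which
proves a). On $X_i\cap B(a_i,r_i)$ all the entries of the minimum equal $1$, so
b) follows from \eqref{greedy}.

Almost every $x\in X$ is a point of differentiability of all the $f_j$ and all
the $u_i$. If $u_i(x)=0$, then $x$ is a minimum of $u_i$ and $\nabla^hu_i(x)=0$.
If $u_i(x)>0$, which happens for at most one $i$, then $u_i$ touches one of the
functions $\pm f_j$ from below at $x$, and has the same gradient there.
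Therefore
$$
\sum_{i=1}^K\abs{\nabla^hu_i}^n\le\sum_{j=1}^K\abs{\nabla^hf_j}^n
\qquad\text{almost everywhere},
$$
and c) follows from \eqref{cutoff}.
\end{proof}

Both parts of Theorem \ref{general} are obtained by pulling these functions back
to $M$. For $n=2$, the exponent $\frac n{n-2}$ is read as $\infty$.

\begin{prop}\label{map}
Let $\psi:(M,g)\to(X,h)$ be a smooth map which is a conformal immersion outside
a finite set, and whose fibers have at most $D$ points. Then, for every
$k\ge1$,
$$
\mu_k(\sigma,\nu)\le18N\,(2\Gamma Dk)^{2/n}\,
\frac{\norm{\sigma}^g_{\frac n{n-2}}}{\nu(M)}.
$$
\end{prop}

\begin{proof}
The measure $\mu=\psi_*\nu$ has mass $\nu(M)$, and it has no atoms because the
fibers are finite. Apply Lemma \ref{test} with $K=2k$ and put
$v_i=u_i\circ\psi$. By b),
\begin{equation}\label{mass}
\int_Mv_i^2\,d\nu\ge\frac{\nu(M)}{2Nk}.
\end{equation}
Outside a finite set, $\psi^*h=\varphi^2g$ with $\varphi>0$. There the Jacobian
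of $\psi$ is $\varphi^n$, and
$\abs{\nabla^gv_i}=\varphi\,\abs{\nabla^hu_i}\circ\psi$ almost everywhere.
Changing variables, we get
$$
\int_M\abs{\nabla^gv_i}^n\,dv_g\le D\int_X\abs{\nabla^hu_i}^n\,dv_h.
$$
By a), at most one of the $v_i$ is nonzero at each point, and hence at most one
of their gradients is nonzero at almost every point. Thus
$(\sum_i\abs{\nabla^gv_i}^2)^{n/2}=\sum_i\abs{\nabla^gv_i}^n$ almost everywhere,
and H\"older's inequality together with c) gives
$$
\begin{aligned}
\sum_{i=1}^{2k}\int_M\abs{\nabla^gv_i}^2\sigma\,dv_g
&\le\Big(\sum_{i=1}^{2k}\int_M\abs{\nabla^gv_i}^n\,dv_g\Big)^{2/n}
\norm{\sigma}^g_{\frac n{n-2}}\\
&\le9\,(2\Gamma Dk)^{2/n}\,\norm{\sigma}^g_{\frac n{n-2}}.
\end{aligned}
$$
Each of the $k$ smallest terms on the left is at most $1/k$ times the whole sum.
By \eqref{mass}, the corresponding $k$ functions satisfy
$$
R_{\sigma,\nu}(v_i)\le18N\,(2\Gamma Dk)^{2/n}\,
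\frac{\norm{\sigma}^g_{\frac n{n-2}}}{\nu(M)}.
$$
They are nonzero in $L^2(\nu)$, and pairwise orthogonal for both the numerator
and the denominator of $R_{\sigma,\nu}$. So they span a $k$-dimensional space on
which the same bound holds.
\end{proof}

\noindent
\textit{Proof of part (I) of Theorem \ref{general}.}
Choose, once for the whole conformal class, a metric $g_0\in[g]$ and a closed
connected $n$-manifold $(X,h)$ containing $M$ with $h|_M=g_0$. If $M$ is closed,
this is $(M,g_0)$ itself. Otherwise, take the double of $M$ with any smooth
metric extending $g_0$. The inclusion $(M,g)\to(X,h)$ is conformal and
injective, so Proposition \ref{map} with $D=1$ gives the inequality with
$C([g])=18N(2\Gamma)^{2/n}$. If $M$ is closed and $g_0$ can be chosen with
${\rm Ric}_{g_0}\ge0$, then \eqref{ricci} gives the stated value. \qed

\medskip

\noindent
\textit{Proof of part (II) of Theorem \ref{general}.}
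Cap off the boundary circles, if there are any, with disks, and extend $g$
smoothly. With an orientation, the resulting closed surface is a Riemann surface
of genus $\gamma$. By the Riemann--Roch theorem, such a surface has a
nonconstant holomorphic map of degree at most $\gamma+1$ to the Riemann sphere
\cite[\S16]{Forster}. Its restriction to $M$ satisfies the hypotheses of
Proposition \ref{map}, with $X$ the round unit sphere and $D=\gamma+1$. By
\eqref{ricci} we can take $\Gamma=\pi$ and $N=625$, and then
$18N\cdot2\Gamma=22500\,\pi$. \qed

\begin{thebibliography}{99}

\bibitem{CKR}
G.~Calinescu, H.~Karloff and Y.~Rabani,
Approximation algorithms for the $0$-extension problem,
\emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{CES}
B.~Colbois, A.~El Soufi and A.~Savo,
Eigenvalues of the Laplacian on a compact manifold with density,
arXiv:1310.1490 (2013).

\bibitem{CM}
B.~Colbois and D.~Maerten,
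Eigenvalues estimate for the Neumann problem of a bounded domain,
\emph{J. Geom. Anal.} 18 (2008), 1022--1032.

\bibitem{Forster}
O.~Forster,
\emph{Lectures on Riemann surfaces},
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{GNY}
A.~Grigor'yan, Y.~Netrusov and S.-T.~Yau,
Eigenvalues of elliptic operators and geometric applications,
\emph{Surveys in Differential Geometry} 9 (2004), 147--217.

\bibitem{GY}
A.~Grigor'yan and S.-T.~Yau,
Decomposition of a metric space by capacitors,
in \emph{Differential equations: La Pietra 1996},
Proc. Sympos. Pure Math. 65, Amer. Math. Soc., 1999, 39--75.

\bibitem{Hassannezhad}
A.~Hassannezhad,
Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem,
\emph{J. Funct. Anal.} 261 (2011), 3419--3436.

\bibitem{Hersch}
J.~Hersch,
Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes,
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 270 (1970), A1645--A1648.

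\bibitem{Kokarev}
G.~Kokarev,
Berger inequality for Riemannian manifolds with an upper sectional curvature bound,
arXiv:1910.06647 (2019).

\bibitem{Korevaar}
N.~Korevaar,
Upper bounds for eigenvalues of conformal metrics,
\emph{J. Differential Geom.} 37 (1993), 73--93.

\bibitem{YY}
P.~C.~Yang and S.-T.~Yau,
Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 7 (1980), 55--63.

\bibitem{Yuan}
Y.~Yuan,
Upper bounds of the Laplace spectrum on compact K\"ahler manifolds,
arXiv:2609.15593 (2026).

\end{thebibliography}

\end{document}
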